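\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Three-Dimensional Optical Lattice without Vector and Tensor Light Shifts for Ytterbium and Lithium Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that light of a single wavelength $\lambda$ can form a three-dimensional optical lattice whose vector and tensor light shifts vanish at every point.
All five sublevels of the $^3$P$_2$ state of $^{174}$Yb then feel the same potential, for any direction of the magnetic field and down to zero field.
An explicit design uses four standing waves along the body diagonals of a cube.
It has the period $\sqrt3\lambda/2$ and the same contrast as an ordinary retroreflected lattice.
Furthermore, we determine the largest possible contrast of such a cubic lattice for every period $d$.
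It is zero for $d\le\lambda/2$, and it is unity if and only if $d=\sqrt3\lambda/2$ or $d\ge\lambda$.
We also give, for each $^3$P$_2$ sublevel, a full-contrast lattice at 1070 nm that is magic along all three axes.
These lattices are 90 to 200 times less sensitive to a $1^\circ$ tilt of the field than a magic-angle trap at the same wavelength.
\end{abstract}

\maketitle

\section{Introduction}

Optical lattices have become a standard tool for studying many-body physics with ultracold atoms \cite{BlochRMP}.
When several internal states are used, it is important that they feel the same potential \cite{Ye}.
An example is the mixture of $^{174}$Yb and $^6$Li, in which an optically excited Yb atom can serve as a localized impurity for studying the orthogonality catastrophe \cite{Knap}.
Hara \textit{et al.} \cite{Hara} loaded this mixture into a three-dimensional (3D) lattice and measured the polarizabilities of the metastable $^3$P$_2$ state at 1070 nm.
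They found that a chosen sublevel has the polarizability of the ground state at a suitable angle between the laser polarization and the magnetic field.
Their 3D lattice, however, was strongly state dependent.
At a ground-state depth of 20 recoil energies, the three depths for $m=-2$ were 0.2, 23.3, and 23.3.

Several methods of controlling the tensor shift responsible for this are known.
Magic-angle 3D lattices were proposed for polar molecules \cite{Kotochigova}.
Elliptical polarization can make selected transitions magic \cite{Rosenband}, and it has recently done so for two transitions of Dy at once \cite{Sekhar}.
For the $^1$S$_0$-$^3$P$_2$ transition of Yb, Ishiyama \textit{et al.} \cite{Ishiyama} obtained a linewidth of about 60 Hz in a 3D lattice at 905.4 nm.
This wavelength is magic for $m=0$ when the polarization is perpendicular to the field.
These methods rely on particular states or on a particular quantization axis.
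The whole tensor operator can be removed at special wavelengths \cite{Masson}, or by combining two colors with opposite tensor polarizabilities \cite{Burba,Segura}, but both options depend on the atomic spectrum.

Closest to the present work is a suggestion of Gorshkov \textit{et al.} \cite{Gorshkov} for molecules quantized by a dc electric field.
They proposed to superpose beams with the same spatial profile, formed for instance by angled beams, and to balance their intensities so that the tensor shifts cancel.
We adopt this idea of balancing and apply it to every component of the light-shift operator.
This calls for light that is unpolarized in three dimensions, a notion familiar from near-field optics \cite{Hassinen}.
The difficulty is to keep the light unpolarized at every point while modulating its intensity deeply, because each plane wave is transverse.

In this paper, we solve this problem completely for the simple cubic lattice.
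We construct a lattice that has no vector or tensor shift for any atom at any wavelength, and that loses no contrast.
We then obtain the optimal contrast for every period, by giving constructions and a matching upper bound.
In addition, we design lattices that are magic for the $^1$S$_0$-$^3$P$_2$ transition of $^{174}$Yb.
The work is analytical, and its atomic input is taken from Ref.~\cite{Hara}.

\section{Theoretical Setup}

\subsection{Light shift in a partially polarized field}
\label{sec:model}

We consider any number of mutually incoherent modes.
Each mode is a finite sum of plane waves,
$\mathbf E=\sum_{\mathbf k}\mathbf b_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}$,
with $|\mathbf k|=k=2\pi/\lambda$ and $\mathbf k\cdot\mathbf b_{\mathbf k}=0$.
As in an ordinary 3D lattice, incoherence can be produced by small frequency offsets, whose beat notes we assume to average out.
The light is described by the polarization matrix
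\begin{equation}
W_{jl}(\mathbf r)=\sum_{\rm modes}E_jE_l^* ,
\end{equation}
normalized so that $I=\tr W$ is the intensity.

The electric-dipole light shift of a level with angular momentum $J$ is \cite{LeKien}
\begin{multline}
U=-\frac{1}{2\epsilon_0c}\bigg[\alpha^sI+\alpha^v\,\frac{\mathbf v\cdot\mathbf J}{2J}\\
+\alpha^T\,\frac{3\sum_{jl}(\mathrm{Re}\,W_{jl})J_jJ_l-J(J+1)I}{J(2J-1)}\bigg].
\label{eq:shift}
\end{multline}
Here $\alpha^s$, $\alpha^v$, and $\alpha^T$ are the scalar, vector, and tensor polarizabilities.
The vector $\mathbf v=-i\sum\mathbf E^*\times\mathbf E$ is linear in $\mathrm{Im}\,W$.
We take the Zeeman shifts to be small compared with the detunings, so that the polarizabilities do not depend on the magnetic field.

We call the light \textit{scalar} if $W=(I/3)\one$ at every point.
The last two terms of Eq.~(\ref{eq:shift}) then vanish as operators.
For $J\ge1$ and nonzero $\alpha^v$ and $\alpha^T$, this condition is also necessary.
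Our target is the simple cubic lattice
\begin{equation}
W=\frac{\bar I}{3}\bigg[1-\frac C3\sum_{j=1}^3\cos qx_j\bigg]\one,\qquad q=\frac{2\pi}{d}.
\label{eq:target}
\end{equation}
The contrast $C$ fixes the lattice depth at a given mean intensity $\bar I$.
Since $I(0)\ge0$, we have $C\le1$.
The intensity of the usual lattice of three retroreflected beams has $C=1$ and $d=\lambda/2$.

\subsection{Standing-wave modes}

All our constructions use one family of modes.
Choose $\bm\kappa$ with positive components and $|\bm\kappa|=k$, and put $X_j=\kappa_jx_j$.
The field
\begin{equation}
\mathbf E=2\sqrt2\begin{pmatrix}
a_1\cos X_1\sin X_2\sin X_3\\
a_2\sin X_1\cos X_2\sin X_3\\
a_3\sin X_1\sin X_2\cos X_3
\end{pmatrix}
\label{eq:mode}
\end{equation}
is divergence free if $\bm\kappa\cdot\mathbf a=0$.
It consists of four standing waves along $(\pm\kappa_1,\pm\kappa_2,\kappa_3)$.

For each $\sigma\in\{\pm1\}^3$, we define a class of modes by shifting $X_j$ by $\pi/2$ whenever $\sigma_j=-1$.
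With $c_j=\cos2X_j$ and $s_j=\sin2X_j$, a mode of class $\sigma$ has
\begin{align}
|E_1|^2&=|a_1|^2(1+\sigma_1c_1)(1-\sigma_2c_2)(1-\sigma_3c_3),\nonumber\\
E_1E_2^*&=a_1a_2^*\,\sigma_1\sigma_2s_1s_2(1-\sigma_3c_3),
\label{eq:products}
\end{align}
and the other elements follow cyclically.

Let $G(\sigma)/8$ be the sum of $\mathbf a\mathbf a^\dagger$ over the modes of class $\sigma$.
Any positive semidefinite $G(\sigma)$ with $G\bm\kappa=0$ can be realized.
Suppose that $G$ is an \textit{affine} function of $\sigma$.
The off-diagonal elements in Eq.~(\ref{eq:products}) contain a product of two $\sigma_j$, so they cancel in the sum over $\sigma$.
Thus $W$ is diagonal, with
\begin{align}
W_{11}&=G_{11}(c_1,-c_2,-c_3),\nonumber\\
W_{22}&=G_{22}(-c_1,c_2,-c_3),\nonumber\\
W_{33}&=G_{33}(-c_1,-c_2,c_3).
\label{eq:rule}
\end{align}

It remains to decide which affine diagonals are allowed.
Put $B_j=\kappa_j^2G_{jj}$, choose a real affine function $h(\sigma)$, and set
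\begin{equation}
\kappa_1\kappa_2G_{12}=\tfrac12(B_3-B_1-B_2)+ih,
\end{equation}
with $G_{23}$ and $G_{31}$ given cyclically.
Then $G$ is affine and $G\bm\kappa=0$.
It is therefore positive semidefinite exactly when its upper $2\times2$ block is, that is, when
\begin{equation}
\begin{gathered}
B_1,B_2\ge0,\\
\Delta\equiv4B_1B_2-(B_1+B_2-B_3)^2\ge4h^2 .
\end{gathered}
\label{eq:psd}
\end{equation}
The quantity $\Delta$ is symmetric in the $B_j$.
If $\Delta=4h^2$, then $G$ has rank at most one, and a single mode suffices for that class.

\section{Formation of a Scalar 3D Optical Lattice}

We define
\begin{equation}
\xi=(2d/\lambda)^2-2,\qquad S=\sqrt{10\xi^2+12\xi},
\end{equation}
where $S$ is used only for $\xi>0$.
Our main result is that the lattice of Eq.~(\ref{eq:target}) with $C\ge0$ exists if and only if $C\le C_{\max}$, where
\begin{equation}
C_{\max}=\begin{cases}
0, & \xi\le-1,\\[3pt]
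\dfrac{3(\xi+1)}{3\xi+5}, & -1<\xi\le0,\\[9pt]
\dfrac{3(3-\xi+S)}{15+10\xi-S}, & 0<\xi<2,\ \xi\ne1,\\[9pt]
1, & \xi=1\ \text{or}\ \xi\ge2 .
\end{cases}
\label{eq:main}
\end{equation}
Some values are listed in Table~\ref{tab:contrast}.
The period $d=\sqrt3\lambda/2$ ($\xi=1$) is an isolated point, where the contrast is unity while the limit from either side is 0.988.

We first construct fields that attain Eq.~(\ref{eq:main}), and then prove that no field does better.
Smaller contrasts follow by adding uniform scalar light, made of three running waves with orthogonal linear polarizations.

\begin{table}
\caption{Largest contrast of a scalar simple cubic lattice with period $d$, from Eq.~(\ref{eq:main}).}
\label{tab:contrast}
\begin{tabular}{ccccccccc}\hline
$d/\lambda$ & $\le1/2$ & 0.6 & $1/\sqrt2$ & 0.75 & 0.8 & $\sqrt3/2$ & 0.9 & $\ge1$\\ \hline
$C_{\max}$ & 0 & 0.398 & 0.600 & 0.895 & 0.959 & 1 & 0.995 & 1\\ \hline
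\end{tabular}
\end{table}

\subsection{A full-contrast lattice with eight modes}

We treat a slightly more general case, which is needed in Sect.~\ref{sec:yb}.
Choose any $\bm\kappa$ and any positive weights with $p_1+p_2+p_3=1$.
Let $P=p_1p_2p_3$, and take
\begin{align}
B_1&=(1-p_1)(1-p_1\sigma_1+p_2\sigma_2+p_3\sigma_3),\nonumber\\
h&=(1+\sigma_1+\sigma_2+\sigma_3)\sqrt P,
\label{eq:eight}
\end{align}
with $B_2$ and $B_3$ given cyclically.

The values are shown in Table~\ref{tab:modes}.
In its first, second, and fourth rows, $B_1+B_2-B_3$ equals $4(p_3-p_1p_2)$, $-4p_1p_2$, and $4p_1p_2$, respectively.
The listed $\Delta$ then follows from $(1-p_1)(1-p_2)=p_3+p_1p_2$.
In every class $B_j\ge0$ and $\Delta=4h^2$, so eight modes suffice.
After an overall rescaling, Eq.~(\ref{eq:rule}) gives
\begin{equation}
W=\bar I\bigg[1-\sum_jp_j\cos\frac{2\pi x_j}{d_j}\bigg]\operatorname{diag}(\rho_1,\rho_2,\rho_3),
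\label{eq:general}
\end{equation}
where
\begin{equation}
\rho_j=\frac{(1-p_j)d_j^2}{\sum_l(1-p_l)d_l^2},\qquad \sum_j\Big(\frac{\lambda}{2d_j}\Big)^2=1,
\label{eq:rho}
\end{equation}
and $d_j=\pi/\kappa_j$.

This lattice is separable, has perfectly dark minima, and has the same polarization state everywhere.
For $p_j=1/3$ and equal periods, it is Eq.~(\ref{eq:target}) with $d=\sqrt3\lambda/2$ and $C=1$.
The amplitudes for this case are in the last column of Table~\ref{tab:modes}.
Inserting them directly into Eq.~(\ref{eq:products}) gives $W=[12-4(c_1+c_2+c_3)]\one$.

\begin{table*}
\caption{The eight-mode lattice of Eq.~(\ref{eq:eight}).
The other four classes follow by permuting the axes cyclically in the second and third rows.
The last column gives the amplitudes for the scalar cubic lattice, with $\omega=e^{2\pi i/3}$.}
\label{tab:modes}
\begin{tabular}{cccccc}\hline
$\sigma$ & $B_1$ & $B_2$ & $B_3$ & $\Delta$ & $\mathbf a$\\ \hline
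$(+,+,+)$ & $2(1-p_1)^2$ & $2(1-p_2)^2$ & $2(1-p_3)^2$ & $64P$ & $\sqrt2\,(1,\omega^2,\omega)$\\
$(+,+,-)$ & $2p_2(1-p_1)$ & $2p_1(1-p_2)$ & $2(1-p_3)$ & $16P$ & $(e^{i\pi/6},e^{-i\pi/6},-\sqrt3)$\\
$(-,-,+)$ & $2(1-p_1)(1-p_2)$ & $2(1-p_1)(1-p_2)$ & $0$ & $0$ & $\sqrt2\,(1,-1,0)$\\
$(-,-,-)$ & $2p_1(1-p_1)$ & $2p_2(1-p_2)$ & $2p_3(1-p_3)$ & $16P$ & $(1,\omega,\omega^2)$\\ \hline
\end{tabular}
\end{table*}

\subsection{Lattices with other periods}

In this subsection $h=0$, and $\kappa_j^2$ and $B_j$ are given in units of $q^2/4$.
In these units $k^2=\xi+2$.

For $\xi>-1$, put $T=1/(\xi+1)$ and take $\kappa_1^2=1$ and $\kappa_2^2=\kappa_3^2=1/2T$.
Choose
\begin{equation}
G_{11}=1-\sigma_1,\qquad G_{22}=G_{33}=1+T+\sigma_1 .
\end{equation}
For $\sigma_1=1$ we have $B_1=0$ and $B_2=B_3$, and for $\sigma_1=-1$ we have $B=(2,\frac12,\frac12)$.
In both cases $\Delta=0$.
Equation~(\ref{eq:rule}) gives
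\begin{equation}
W=(1-\cos qx_1)\one+\operatorname{diag}(0,T,T).
\label{eq:1d}
\end{equation}
The sum of three such fields, one along each axis, is scalar.
Its contrast is $3/(3+2T)$, which is the second line of Eq.~(\ref{eq:main}).

A running wave polarized along $x_1$ also makes Eq.~(\ref{eq:1d}) scalar by itself.
Hence any real finite Fourier sum with wave vectors shorter than $2k$ is, up to a constant, the intensity of scalar light.

For $\xi>0$, we take $(\kappa_1^2,\kappa_2^2,\kappa_3^2)=(1,1,\xi)$ and
\begin{align}
G_{11}&=n-\sigma_1+(2-t)\sigma_2,\nonumber\\
G_{22}&=n-\sigma_2+(2-t)\sigma_1,\nonumber\\
G_{33}&=t(2+\sigma_1+\sigma_2),
\end{align}
with $0<t<3$.
Then $W_{11}=n-c_1-(2-t)c_2$ and $W_{33}=t(2-c_1-c_2)$, and $W_{22}$ is analogous to $W_{11}$.
Adding the two cyclically permuted copies gives
\begin{equation}
W=2\Big[n+t-\sum_j\cos qx_j\Big]\one,\qquad C=\frac{3}{n+t}.
\end{equation}
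For $(\sigma_1,\sigma_2)=(-,-)$, $(+,+)$, and $(\pm,\mp)$, the conditions~(\ref{eq:psd}) are met if, respectively,
\begin{equation}
\begin{gathered}
n+t\ge1,\qquad n\ge(\xi+1)t-1,\\
2\xi tn\ge(3-t)^2+\xi^2t^2 .
\end{gathered}
\label{eq:three}
\end{equation}
For $\xi\ge2$, the choice $t=3/(\xi+1)$ and $n=\xi t$ satisfies them and gives $C=1$.

For $0<\xi<2$, let $u=(S-\xi)/3\xi$.
It obeys
\begin{equation}
3\xi u^2+2\xi u=3\xi+4,
\label{eq:u}
\end{equation}
and we have $u>1$ and $\xi u<2$.
We choose
\begin{equation}
t=\frac{3}{1+\xi u},\qquad n=(\xi+1)t-1=\frac{\xi t(1+u^2)}2 ,
\end{equation}
where the last equality follows from Eq.~(\ref{eq:u}).
The last two conditions in Eq.~(\ref{eq:three}) hold with equality, and the first holds because $t>1$.
Finally,
\begin{equation}
n+t=(\xi+2)t-1=\frac{15+10\xi-S}{3-\xi+S},
\label{eq:nt}
\end{equation}
which gives the third line of Eq.~(\ref{eq:main}).

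\subsection{Upper bound on the contrast}

The Fourier coefficients of $W$ are
$\hat W(\mathbf Q)=\sum\mathbf b_{\mathbf k}\mathbf b_{\mathbf k'}^\dagger$,
summed over the modes and over pairs with $\mathbf k-\mathbf k'=\mathbf Q$.
For $d<\lambda/2$, no pair has $\mathbf Q=q\mathbf e_1$.
For $d=\lambda/2$, such a pair propagates along $\pm\mathbf e_1$, so $\hat W_{11}(q\mathbf e_1)=0$.
In both cases $C=0$.
Thus no arrangement of beams produces a scalar lattice with the usual period.

It remains to treat $-1<\xi<2$ with $\xi\ne1$.
We use a dual certificate, a technique also used for other bounds on optical fields \cite{Shim,Zlabek}.
Put $F(0)=\one$.
For $\mathbf Q\in q\mathbb Z^3$ of type $(100)$, $(110)$, or $(111)$, put
\begin{equation}
F(\mathbf Q)=y\,\one+\delta\,\hat{\mathbf Q}\hat{\mathbf Q}^{\mathsf T},
\end{equation}
where $\hat{\mathbf Q}=\mathbf Q/|\mathbf Q|$ and the real numbers $y$ and $\delta$ depend only on the type.
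Set $F=0$ for all other $\mathbf Q$, and consider
\begin{equation}
\Phi=\sum_{\mathbf Q}\tr F(\mathbf Q)\hat W(\mathbf Q)
=\sum_{\rm modes}\sum_{\mathbf k,\mathbf k'}\mathbf b_{\mathbf k'}^\dagger F(\mathbf k-\mathbf k')\mathbf b_{\mathbf k}.
\end{equation}
For the lattice of Eq.~(\ref{eq:target}),
\begin{equation}
\Phi=\bar I\,(1-CD/3),\qquad D=3y_{100}+\delta_{100}.
\end{equation}
If $\Phi\ge0$ for all transverse amplitudes, then $C\le3/D$.

The form $\Phi$ couples only wave vectors that differ by an element of $q\mathbb Z^3$.
It therefore splits into clusters, each of which is the intersection of the sphere $|\mathbf k|=k$ with a translate of $q\mathbb Z^3$.
Such sets are familiar from the crystallography of optical lattices \cite{Petsas,Betzig}.
Since $2k<2q$, each coordinate takes at most two adjacent values within a cluster.
A cluster is thus a subset of the corners of a cube with edge $q$.

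Four noncoplanar corners would force the sphere to circumscribe the cube, which means $\xi=1$.
Three corners bring with them every corner on the same circle.
Hence a cluster is a point, a pair, or one of three planar figures:
a square face ($\xi\ge0$), an equilateral triangle of face diagonals ($\xi\ge2/3$), or a rectangle with sides $\sqrt2q$ and $q$ ($\xi>1$).

A single point contributes $|\mathbf b|^2\ge0$.
A pair can be rotated about its difference $\mathbf Q$ without changing $\Phi$.
For $\xi>0$, this turns it into a side or a diagonal of a square or rectangle on the same sphere.
It is then enough to check the three planar figures.

For a square or rectangle, choose axes 1 and 2 along its sides.
The wave vectors are $R_\epsilon\bm\kappa$, where $R_\epsilon=\operatorname{diag}(\epsilon_1,\epsilon_2,1)$ and $\epsilon_i=\pm1$.
Write $\mathbf b_\epsilon=R_\epsilon\tilde{\mathbf a}_\epsilon$, so that $\bm\kappa\cdot\tilde{\mathbf a}_\epsilon=0$.
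The matrix coupling $\tilde{\mathbf a}_\epsilon$ to $\tilde{\mathbf a}_{\epsilon'}$ is $F(R_\eta\bm\kappa-\bm\kappa)R_\eta$, where $\eta_i=\epsilon_i\epsilon_i'$.
It depends only on $\eta$.
Taking even and odd combinations under the two reflections therefore splits $\Phi$ into four forms, labeled by $\tau_1,\tau_2=\pm1$:
\begin{multline}
\Phi_\tau=|\mathbf a|^2+\sum_{i=1}^2\tau_i\big[y_i|\mathbf a|^2-(2y_i+\delta_i)|a_i|^2\big]\\
+\tau_1\tau_2\big[\chi|a_3|^2-y_3|\mathbf a|^2\big].
\label{eq:forms}
\end{multline}
Each acts on vectors with $\bm\kappa\cdot\mathbf a=0$.
Here $(y_i,\delta_i)$ belongs to side $i$, $(y_3,\delta_3)$ belongs to the diagonal, and
\begin{equation}
\chi=2y_3-\delta_3\,\frac{\kappa_3^2}{\kappa_1^2+\kappa_2^2}.
\label{eq:chi}
\end{equation}

\textit{The range $-1<\xi\le0$.}
Take $y_{100}=1$ and $\delta_{100}=2T$, so that $D=3+2T$.
For $\xi<0$, the only pairs are of type $(100)$, and a single reflection gives the forms
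\begin{equation}
|\mathbf a|^2\pm\big[|\mathbf a|^2-2(1+T)|a_1|^2\big].
\end{equation}
They are nonnegative, because transversality implies $(1+T)|a_1|^2\le|\mathbf a|^2$.

At $\xi=0$ there are also squares, which lie on great circles, and every $(110)$ pair is a diagonal of one of them.
Axial symmetry is then unnecessary for the diagonals, and we take $F=2\mathbf e_3\mathbf e_3^{\mathsf T}-\one$ for them, with $\mathbf e_3$ normal to the square.
Using $|a_1|=|a_2|$, we find
\begin{multline}
\Phi_\tau=(1-\tau_1)(1-\tau_2)(|a_1|^2+|a_2|^2)\\
+(1+\tau_1)(1+\tau_2)|a_3|^2\ge0 .
\end{multline}
This proves the second line of Eq.~(\ref{eq:main}).

\textit{Parameters for $0<\xi<2$.}
With $u$ from Eq.~(\ref{eq:u}), define
\begin{equation}
\begin{gathered}
w=\frac{4(\xi+2)}{\xi+2+2u+\xi u^2},\qquad \mu=uw,\\
\beta=2-w,\qquad \gamma=\mu-2 .
\end{gathered}
\label{eq:w}
\end{equation}
Since $u>1$, we have $\beta>0$.
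We choose
\begin{align}
y_{100}&=1+(\gamma-\beta)/2, & \delta_{100}&=\beta,\nonumber\\
y_{110}&=1-\beta, & \delta_{110}&=2\beta-2\gamma/\xi .
\end{align}
Equations~(\ref{eq:u}) and (\ref{eq:w}) give $3\mu+w=2(\xi+2)t$, and hence
\begin{equation}
D=3+(3\gamma-\beta)/2=n+t .
\end{equation}
The bound $3/D$ thus equals the contrast constructed in Eq.~(\ref{eq:nt}).
That contrast is at most one, so $3\gamma\ge\beta$.

The same two equations give
\begin{align}
(\xi+2)\beta^2-2\beta\gamma+\xi\gamma^2&=4\beta-4(\xi+1)\gamma,\label{eq:conic}\\
(3\xi+5)\beta-(3-\xi)\gamma&=4-2\xi .\label{eq:line}
\end{align}
For $\xi\ge2/3$, the left side of Eq.~(\ref{eq:conic}) is nonnegative because $\xi(\xi+2)>1$.
Therefore
\begin{equation}
\beta/3\le\gamma\le\beta/(\xi+1)\qquad(\xi\ge2/3).
\label{eq:range}
\end{equation}
Inserting this into Eq.~(\ref{eq:line}) gives $\beta<1$ for $\xi\ge2/3$, and $\beta\le2/7$ for $\xi>1$.

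\textit{Squares.}
Here $2y_i+\delta_i=\mu$ for both sides, and $\chi=\mu-(\xi+2)\beta$.
Transversality reads $a_1+a_2=-\sqrt\xi\,a_3$.
With Eq.~(\ref{eq:w}), the forms~(\ref{eq:forms}) become
\begin{align}
\Phi_{++}&=\tfrac12w(\xi+2+2u-\xi u^2)|a_3|^2,\nonumber\\
\Phi_{--}&=\beta|a_1-a_2|^2,\nonumber\\
\Phi_{\pm\mp}&=\frac{1}{2w}\big|w(a_1-a_2)\pm\sqrt\xi\,\mu a_3\big|^2 .
\end{align}
All are nonnegative, since $\xi u^2<\xi+4/3$ by Eq.~(\ref{eq:u}).

\textit{Triangles.}
Let $\hat{\mathbf Q}_{ij}$ be the unit vector from corner $i$ to corner $j$.
Then
\begin{multline}
\Phi=\beta\sum_i|\mathbf b_i|^2+(1-\beta)\Big|\sum_i\mathbf b_i\Big|^2\\
+\delta_{110}\sum_{i\ne j}(\hat{\mathbf Q}_{ij}\cdot\mathbf b_i)^*(\hat{\mathbf Q}_{ij}\cdot\mathbf b_j).
\end{multline}
The last sum is at least $-\sum_i\sum_{j\ne i}|\hat{\mathbf Q}_{ij}\cdot\mathbf b_i|^2$.

Project the two unit vectors leaving corner $i$ onto the plane perpendicular to $\mathbf k_i$.
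Their Gram matrix has diagonal elements $1-f$ and off-diagonal elements $1/2-f$, where $f=2/(\xi+2)>1/2$.
Its largest eigenvalue is $1/2$, so $\sum_{j\ne i}|\hat{\mathbf Q}_{ij}\cdot\mathbf b_i|^2\le|\mathbf b_i|^2/2$.
Equation~(\ref{eq:range}) gives $0\le\delta_{110}\le2\beta$.
Together with $\beta<1$, this shows that $\Phi\ge0$.

\textit{Rectangles.}
Let side 1 be of type $(110)$ and side 2 of type $(100)$.
Then $(\kappa_1^2,\kappa_2^2,\kappa_3^2)\propto(2,1,z)$, where $z=\xi-1$ lies in $(0,1)$.
The $(111)$ parameters are still free and do not affect $D$.
We take
\begin{equation}
y_{111}=1-\frac{3\beta+\gamma}{2},\qquad \chi=y_{111}+1-Z\beta,
\end{equation}
with $Z=(5+3z)/4$.
Since $\kappa_3\ne0$, Eq.~(\ref{eq:chi}) then fixes $\delta_{111}$.

The forms are $\Phi_\tau=\sum_jg_j|a_j|^2$, with the coefficients in Table~\ref{tab:rect}.
The table also gives lower bounds $\ell_j\le g_j/\beta$.
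They follow from $\beta/3\le\gamma\le\beta/2$, $\beta\le2/7$, and $1<\xi<2$.
The first row is nonnegative.
In each other row, exactly one bound $\ell_i$ is negative.
Transversality and the Cauchy-Schwarz inequality give
\begin{equation}
\kappa_i^2|a_i|^2\le\Big(\sum_{j\ne i}\frac{\kappa_j^2}{\ell_j}\Big)\sum_{j\ne i}\ell_j|a_j|^2 .
\end{equation}
Thus $\Phi_\tau\ge0$ whenever $\sum_j\kappa_j^2/\ell_j\le0$.
For the three rows, this sum is proportional to
\begin{equation}
\begin{gathered}
-1+\frac1{12}+\frac{4z}{2+3z},\qquad \frac16-\frac23+\frac{4z}{5+3z},\\
1+\frac3{10}-\frac43 .
\end{gathered}
\end{equation}
All three are negative for $0<z<1$.
This completes the proof of Eq.~(\ref{eq:main}).

\begin{table*}
\caption{Coefficients of the forms~(\ref{eq:forms}) on a rectangle, and lower bounds $\ell_j$ on $g_j/\beta$.}
\label{tab:rect}
\begin{tabular}{ccccc}\hline
$\tau$ & $g_1$ & $g_2$ & $g_3$ & $(\ell_1,\ell_2,\ell_3)$\\ \hline
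$(+,+)$ & $\gamma+2\gamma/\xi$ & $0$ & $4-(3\beta-\gamma)/2-Z\beta$ & $(0,\,0,\,0)$\\
$(+,-)$ & $-2\beta-\gamma+2\gamma/\xi$ & $4-2\beta$ & $Z\beta-(\beta+\gamma)/2$ & $(-2,\,12,\,(2+3z)/4)$\\
$(-,+)$ & $4-\beta-2\gamma/\xi$ & $-\beta-\gamma$ & $Z\beta+(\beta+\gamma)/2$ & $(12,\,-3/2,\,(5+3z)/4)$\\
$(-,-)$ & $3\beta-2\gamma/\xi$ & $3\beta+\gamma$ & $(3\beta-\gamma)/2-Z\beta$ & $(2,\,10/3,\,-3z/4)$\\ \hline
\end{tabular}
\end{table*}

It is noted that the bound involves only $\mathrm{Re}\,W$, because $F$ is real, symmetric, and even in $\mathbf Q$.
Tolerating a vector shift therefore does not improve the contrast.

\section{Magic Lattices for the Ultra-Narrow Transition of $^{174}$Yb}
\label{sec:yb}

\subsection{A common potential for all sublevels}

We use the polarizabilities of Ref.~\cite{Hara} at 1070 nm.
In units of $2\epsilon_0ch\times\mathrm{mHz/(mW/cm^2)}$, with $h$ now denoting Planck's constant, the $^3$P$_2$ state has $\alpha^s=4.9\pm0.1$ and $\alpha^T=-4.9\pm0.4$.
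The ground state has $\alpha_g=6.3$.
The numbers below use the central values.

The eight-mode scalar lattice has $d=927$ nm at this wavelength.
At a given mean intensity, its ground-state depth along each axis equals that of an ordinary lattice.
The $^3$P$_2$ depth is $\alpha^s/\alpha_g=0.78$ times as large.
The depths $(0.2,23.3,23.3)$ quoted in the Introduction are thus replaced by $(15.6,15.6,15.6)$ in the same energy unit, and this holds for every sublevel.
The light shift commutes with all components of $\mathbf J$.
It neither splits nor mixes the sublevels, even at zero field, and it does not depend on the field direction.
The $^6$Li atoms feel the same intensity pattern, with no spin-dependent term.

The remaining difference from the ground state is removed by the choice of wavelength.
At 1070 nm we have $\alpha^s<\alpha_g$.
As the wavelength decreases, $\alpha^s$ meets its first electric-dipole resonance no later than the $^3$P$_2$-$^3$S$_1$ line at 770 nm.
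This resonance leads to a higher level, so $\alpha^s\to+\infty$ on its red side, while $\alpha_g$ stays finite.
By continuity, $\alpha^s=\alpha_g$ at some wavelength between 770 and 1070 nm.
We do not determine its value here.
At that wavelength, the scalar lattice is identical for $^1$S$_0$ and all five $^3$P$_2$ sublevels, for any field direction.

\subsection{Magic lattices with a wavelength of 1070 nm}

For a selected sublevel, there is no need to change the wavelength.
Apply the magnetic field along $x_3$, and use Eq.~(\ref{eq:general}) with $p_j=1/3$ and $\rho_1=\rho_2$.
The operator~(\ref{eq:shift}) then commutes with $J_3$ at every point.
Each sublevel is an exact eigenstate at any field strength, with the polarizability
\begin{equation}
\alpha_m=\alpha^s+(3\rho_3-1)\,\alpha^T\,\frac{m^2-2}{4}.
\label{eq:alpham}
\end{equation}
Any $\rho_3$ in $(0,1)$ is available with full contrast, since Eq.~(\ref{eq:rho}) is solved by
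\begin{equation}
d_j=\frac\lambda2\Big(\rho_j\sum_l\rho_l^{-1}\Big)^{1/2}.
\end{equation}

Table~\ref{tab:magic} lists the solutions of $\alpha_m=\alpha_g$.
They depend only on the ratio $(\alpha_g-\alpha^s)/\alpha^T$.
In each of these lattices, the ground state and the selected sublevel have the same single-atom motional Hamiltonian.
The carrier frequency is therefore independent of the vibrational state and of the overall intensity.

\begin{table}
\caption{Lattices at 1070 nm that are magic along all three axes.
The last two columns give $|\alpha_m-\alpha_g|/\alpha_g$ after a $1^\circ$ tilt of the field, for a magic-angle beam and for the present lattice.}
\label{tab:magic}
\begin{tabular}{cccccc}\hline
$m$ & $\rho_3$ & $d_{1,2}$ [$\mu$m] & $d_3$ [$\mu$m] & magic angle & this work\\ \hline
$0$ & 0.524 & 0.84 & 1.24 & $2.0\times10^{-2}$ & $1.0\times10^{-4}$\\
$\pm1$ & 0.714 & 0.79 & 1.77 & $0.9\times10^{-2}$ & $1.0\times10^{-4}$\\
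$\pm2$ & 0.143 & 1.20 & 0.69 & $1.4\times10^{-2}$ & $1.0\times10^{-4}$\\ \hline
\end{tabular}
\end{table}

Here we discuss a tilt of the field by an angle $\vartheta$, for a Zeeman splitting that is large compared with the light shift.
In Eq.~(\ref{eq:alpham}), $\rho_3$ is replaced by $\rho_3+\frac12(1-3\rho_3)\sin^2\vartheta$.
At the magic condition this gives, for every $m$,
\begin{equation}
\alpha_m-\alpha_g=-\tfrac32(\alpha_g-\alpha^s)\sin^2\vartheta .
\end{equation}
A linearly polarized beam at the magic angle $\theta$ has $\cos^2\theta=\rho_3$.
For a tilt toward its polarization, the error is instead of first order,
\begin{equation}
|\alpha_m-\alpha_g|\simeq\tfrac34\big|\alpha^T(m^2-2)\big|\,\vartheta\sin2\theta .
\end{equation}
At $\vartheta=1^\circ$, the present lattices reduce the error by factors of about 200, 90, and 140 for $|m|=0$, 1, and 2.
The perpendicular geometry of Ref.~\cite{Ishiyama} is also insensitive to first order, but it ties each sublevel to a special wavelength.

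We also mention the costs and limits of the scheme.
The scalar eight-mode lattice has a period $\sqrt3$ times the usual one, so its on-site frequencies are $\sqrt3$ times lower at equal depth.
The four standing waves of each mode need stable relative phases.
Errors in their phases and amplitudes generally enter $W$ at first order.
The cancellation is exact within the model of Sect.~\ref{sec:model}, which omits finite beam waists, residual beat notes, and multipolar and higher-order light shifts.
Finally, the scheme does not address the weak Yb-Li interaction or the limited overlap of the two clouds reported in Ref.~\cite{Hara}.

\section{Conclusion}

In conclusion, we have shown that a 3D optical lattice of a single color can be free of vector and tensor light shifts at every point, for any atom and any field direction.
Eight incoherent modes on four beam axes achieve this with full contrast.
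We have determined the optimal contrast of the simple cubic lattice for every period, and have shown that the usual period $\lambda/2$ is impossible.
For the $^3$P$_2$ state of $^{174}$Yb, the scheme gives a common potential for all sublevels.
Its anisotropic version gives a 3D magic lattice at 1070 nm for any selected sublevel.
These lattices should be useful for impurity spectroscopy in Yb-Li mixtures and for experiments that use several sublevels at low magnetic field.

\end{document}
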